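# An elementary proof of the Andrews–Carapetis theorem on diffeomorphisms of flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and Carapetis proved that the flow $\partial_tu=\Delta u/(|Du|^2+2|\det Du|)$ deforms every diffeomorphism between flat 2-tori, through diffeomorphisms, to a harmonic one. We give a short proof whose a priori estimates use only the scalar maximum principle, integration by parts and interpolation inequalities. No Harnack, Hölder or Schauder estimate is needed beyond short-time existence. A single energy lemma gives regularity, long-time existence and exponential convergence together.

## 1. Introduction

Let $M=\mathbb C/\Gamma$ and $N=\mathbb C/\Gamma'$ be flat tori.

**Theorem.** *For every smooth diffeomorphism $u_0:M\to N$, the problem*
$$
\partial_tu=\frac{\Delta u}{|Du|^2+2|\det Du|},\qquad u(\cdot,0)=u_0, \tag{1}
$$
*has a solution $u\in C^\infty(M\times[0,\infty),N)$, and every $u(\cdot,t)$ is a diffeomorphism. There are an affine (hence harmonic) diffeomorphism $u_\infty$ and a constant $\omega>0$ such that*
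$$
\|u(\cdot,t)-u_\infty\|_{C^n}\le C_ne^{-\omega t}\qquad\text{for all }n\ge0 .
$$

### Previous work

The theorem is due to Andrews and Carapetis [2, Theorem 1]; exponential convergence is implicit in their last section. Theirs is the only proof I know of. It has three stages.

1. The singular values of $Du$ are bounded using Andrews's refinement [1] of the tensor maximum principle. Equal and distinct singular values are treated separately.
2. The Krylov–Safonov theorem gives a Hölder estimate for the rotation angle $\theta$ of $Du$. A subsolution, a specially constructed supersolution, two uses of the weak Harnack inequality and an oscillation iteration then give a Hölder estimate for the diffusion coefficient. Schauder theory bounds the higher derivatives.
3. Compactness gives convergence along a sequence of times. A small-energy estimate upgrades this to full convergence.

### What is new

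The contribution of this paper is the proof.

* Stage 1 is replaced by one scalar identity, (7), for $\log|(u_{\bar z}+c)/u_z|$, where $c$ is a constant.
* Stages 2 and 3 are both replaced by one short energy estimate, Lemma 3. We apply it to $\theta=\arg u_z$, then to $g=1/u_z$, then to the derivatives of $g$. This works without any smallness assumption because $g$ solves a drift-diffusion equation, (6), whose drift is bounded by a multiple of $|D\theta|$.

The proof also gives an explicit rate $\omega$ and shows that the maximal quasiconformal dilatation never increases.

The discovery that $\theta$ solves a homogeneous equation, and the idea of estimating it first, belong to [2]. We rederive that equation and use no result of [2]. Lemma 3 is modelled on Ladyzhenskaya's argument for the two-dimensional Navier–Stokes equations [5]. The product estimate in Proposition 4 is of the kind used by Moser [6].

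### Standard facts used

We write $D$ for spatial derivatives and $\|\cdot\|_s$ for the norm of $L^s(M)$. Functions may be vector-valued. Constants $C$ and $C_n$ never depend on $t$.

**Short-time existence** ([8, Chapter 15]; also [3, Main Theorem 1]). Let $f_0:M\to\mathbb R^2$ be smooth, and let $F$ be a smooth positive function on an open set of matrices containing $Df_0(M)$. Then $\partial_tf=F(Df)\Delta f$, $f(\cdot,0)=f_0$, has a unique smooth solution for a short time.

**Calculus inequalities.** Besides the Poincaré inequality and the embedding $H^2(M)\subset C^0(M)$, we use Ladyzhenskaya's inequality [5],
$$
\|f\|_4^4\le C\|f\|_2^2\,\|Df\|_2^2\qquad\text{if }\textstyle\int_Mf=0, \tag{2}
$$
and the Gagliardo–Nirenberg inequality [7]: for $l\ge1$, $0\le i\le l$ and $r\in\{4,\infty\}$,
$$
\|D^if\|_s\le C\|f\|_r^{1-i/l}\,\|D^lf\|_4^{i/l},\qquad \frac1s=\frac{1-i/l}{r}+\frac{i/l}{4}. \tag{3}
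$$
These follow from the versions on $\mathbb R^2$ by subtracting the mean, multiplying by a fixed cutoff, and absorbing lower-order terms with the Poincaré inequality. The case $i=0$ of (3) is trivial.

## 2. The flow in complex notation

After reflecting $N$ if necessary, we may assume $\det Du_0>0$. We identify maps with their lifts to $\mathbb C$. Thus $u(z,t)-Az$ is $\Gamma$-periodic, where $A$ is a fixed real-linear map with $A\Gamma=\Gamma'$. Put
$$
\partial=\tfrac12(\partial_x-i\partial_y),\qquad \bar\partial=\tfrac12(\partial_x+i\partial_y),\qquad p=\partial u,\qquad q=\bar\partial u,\qquad m=\bar\partial p=\partial q .
$$
Then $\Delta u=4m$, $|Du|^2=2|p|^2+2|q|^2$ and $\det Du=|p|^2-|q|^2$. So wherever $\det Du>0$, equation (1) reads
$$
\partial_tu=am,\qquad a=|p|^{-2}. \tag{4}
$$
Short-time existence, applied to $u-Az$, gives a maximal smooth solution of (4) with $p\neq0$. It is defined on $M\times[0,T)$, where $0<T\le\infty$. We work with this solution from now on.

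**The logarithm of $p$.** We first check that $p(\cdot,0):M\to\mathbb C\setminus\{0\}$ is null-homotopic, by a secant homotopy in the manner of Hopf [4]. Fix $\gamma\in\Gamma\setminus\{0\}$ and consider, at $t=0$, the periodic functions
$$
p\gamma+sq\bar\gamma\quad(0\le s\le1),\qquad\qquad \frac{u_0(z+s\gamma)-u_0(z)}{s}\quad(0<s\le1).
$$
None of them vanishes, since $|q|<|p|$ and the lift of $u_0$ is injective. The first family joins $p\gamma$ to $p\gamma+q\bar\gamma$. The second joins $p\gamma+q\bar\gamma$, its limit as $s\to0$, to the constant $A\gamma$. Hence $p=e^w$ for a smooth function $w:M\times[0,T)\to\mathbb C$.

Define
$$
\theta=\operatorname{Im}w,\qquad g=1/p=e^{-w},\qquad P=\partial_t-a\,\partial\bar\partial=\partial_t-\tfrac a4\Delta .
$$
The operator $P$ has real coefficients.

**Lemma 1.** *We have*
$$
Pw=-a|\bar\partial w|^2=-a\frac{|m|^2}{|p|^2}, \tag{5}
$$
$$
P\theta=0,\qquad Pg=2ia\,\partial\theta\,\bar\partial g. \tag{6}
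$$
*For $c\in\mathbb C$, put $Q=q+c$ and $h=\log|Q/p|$. Where $Q\ne0$,*
$$
Ph=2a\operatorname{Re}\Big(\frac mQ\,\bar\partial h\Big)+a\frac{|m|^2}{|p|^2}\big(1-e^{-2h}\big). \tag{7}
$$

*Proof.* Differentiating (4) gives $Pp=m\,\partial a$ and $PQ=m\,\bar\partial a$. For any local branch of the logarithm, the chain rule gives
$$
P\log f=\frac{Pf}{f}+a\,\frac{\partial f\,\bar\partial f}{f^2}.
$$
Since $\bar\partial p=\partial Q=m$, we obtain
$$
P\log p=\frac{am}{p}\,\partial\log(ap),\qquad P\log Q=\frac{am}{Q}\,\bar\partial\log(aQ).
$$
Now $ap=1/\bar p$ and $aQ=e^{2h}/\bar Q$, while $\partial\bar p=\bar\partial\bar Q=\bar m$. Therefore
$$
P\log p=-a\frac{|m|^2}{|p|^2},\qquad P\log Q=\frac{2am}{Q}\,\bar\partial h-a\frac{|m|^2}{|Q|^2}.
$$
The first identity is (5), and its imaginary part is $P\theta=0$. Subtracting it from the second and taking real parts gives (7). Finally,
$$
Pg=-g\,(Pw+a\,\partial w\,\bar\partial w)=a\,(\partial w-\partial\bar w)(-g\,\bar\partial w)=2ia\,\partial\theta\,\bar\partial g.\qquad\square
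$$

## 3. Diffeomorphisms are preserved

Let $\lambda=\min_M(|p|-|q|)>0$ and $\Lambda=\max_M|p|$, both taken at $t=0$.

**Lemma 2.** *On $M\times[0,T)$ we have*
$$
\lambda+|q|\le|p|\le\Lambda .
$$
*Each $u(\cdot,t)$ is a diffeomorphism, and $u$ solves (1).*

*Proof.* By (5), $P\log|p|\le0$. The maximum principle gives $|p|\le\Lambda$.

Let $|c|<\lambda$, and define $h$ as in Lemma 1, with $h=-\infty$ where $Q=0$. At $t=0$ we have $|Q|<|p|$, so $h\le-\delta$ for some $\delta>0$. We claim that this bound persists.

Fix $T'<T$ and $0<\varepsilon<\delta/(1+T')$. Suppose that $h-\varepsilon(1+t)$ reaches the value $-\delta$ on $M\times[0,T']$. Since $e^h$ is continuous, there is a first time at which it does so, and this time is positive. At a point where it happens,
$$
Q\ne0,\qquad h<0,\qquad Dh=0,\qquad \Delta h\le0,\qquad \partial_th\ge\varepsilon .
$$
Thus $Ph\ge\varepsilon$ there, whereas (7) gives $Ph\le0$. This is a contradiction. Letting $\varepsilon\to0$ and then $T'\to T$ proves the claim.

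So $|q+c|<|p|$ everywhere, for every $c$ with $|c|<\lambda$. Taking the supremum over $c$ gives $|q|+\lambda\le|p|$.

In particular $\det Du>0$, so $u$ solves (1). Each $u(\cdot,t)$ is a local diffeomorphism of closed connected surfaces, hence a covering. It has $[\Gamma':A\Gamma]=1$ sheet. $\square$

## 4. All derivatives decay

Let $\mu>0$ be the first nonzero eigenvalue of $-\Delta$ on $M$, and put
$$
\kappa=\frac1{4\Lambda^2},\qquad \omega=\frac{\kappa\mu}{2}.
$$
By Lemma 2, $a/4\ge\kappa$. The next lemma uses no other bound on $a$, and its proof never differentiates $a$.

**Lemma 3.** *Let $\phi:M\times[0,T)\to\mathbb R^d$ be smooth. Suppose that at each time*
$$
\|P\phi\|_2\le\beta(t)\,\|D\phi\|_4,
$$
*where $\beta\ge0$ is continuous and $\int_0^T\beta^4\,dt<\infty$. Then*
$$
\|D\phi\|_2\le Ce^{-\omega t}\qquad\text{and}\qquad\int_0^T\|D\phi\|_4^4\,dt<\infty .
$$

*Proof.* Put $E=\|D\phi\|_2^2$ and $H=\|\Delta\phi\|_2^2$. Integration by parts gives $H=\|D^2\phi\|_2^2$. Since $D\phi$ has mean zero, the Poincaré inequality and (2) give
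$$
\mu E\le H,\qquad \|D\phi\|_4^4\le CEH .
$$
Integrating by parts and then using Young's inequality, we find
$$
E'=-2\int_M\Big\langle\Delta\phi,\ \frac a4\Delta\phi+P\phi\Big\rangle
\le-2\kappa H+C\beta E^{1/4}H^{3/4}
\le-\kappa H+C_0\beta^4E .
$$
The function $B(t)=C_0\int_0^t\beta^4$ is bounded, and
$$
(e^{-B}E)'\le-\kappa e^{-B}H\le-2\omega\,e^{-B}E .
$$
Hence $E\le Ce^{-2\omega t}$. Integrating the first of these two inequalities gives $\int_0^TH\,dt<\infty$. Therefore
$$
\int_0^T\|D\phi\|_4^4\,dt\le C\,\sup E\int_0^TH\,dt<\infty.\qquad\square
$$

The second conclusion says that $\|D\phi\|_4$ can serve as $\beta$ in a further application of the lemma.

**Proposition 4.** *For every $n\ge1$ we have $\|D^ng\|_2\le C_ne^{-\omega t}$ on $[0,T)$.*

*Proof.* By Lemma 2, $g$ and $a=|g|^2$ are bounded. We apply Lemma 3 three times.

*Step 1: $\phi=\theta$.* Since $P\theta=0$, we may take $\beta=0$. We obtain $\int_0^T\|D\theta\|_4^4\,dt<\infty$.

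*Step 2: $\phi=g$.* By (6) and Hölder's inequality,
$$
\|Pg\|_2\le C\|D\theta\|_4\|Dg\|_4 .
$$
By Step 1 we may take $\beta=C\|D\theta\|_4$. We obtain the case $n=1$, and also $\int_0^T\|Dg\|_4^4\,dt<\infty$.

*Step 3: $\phi=D^{n-1}g$, for any $n\ge2$.* It suffices to prove
$$
\|PD^{n-1}g\|_2\le C_n\|Dg\|_4\|D^ng\|_4, \tag{8}
$$
because Step 2 then allows us to take $\beta=C_n\|Dg\|_4$.

Since $a=g\bar g$ and $2i\,\partial\theta=\partial\bar g/\bar g-\partial g/g$, equation (6) is a cubic polynomial equation for $g$:
$$
\partial_tg=g\bar g\,\partial\bar\partial g+(g\,\partial\bar g-\bar g\,\partial g)\,\bar\partial g .
$$
Differentiate it $n-1$ times. The only term in which one factor carries $n+1$ spatial derivatives is $a\,\partial\bar\partial D^{n-1}g$, which we move to the left side. So $|PD^{n-1}g|$ is at most a constant times a finite sum of products
$$
|D^ig|\,|D^jg|\,|D^kg|,\qquad 0\le i\le j\le k\le n,\qquad i+j+k=n+1 .
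$$
Put $l=i+j$. Then $1\le k,l\le n$ and $k+l=n+1$. Hölder's inequality (with $4l/0=\infty$) and (3) with $r=\infty$ give
$$
\big\|\,|D^ig|\,|D^jg|\,|D^kg|\,\big\|_2
\le\|D^ig\|_{4l/i}\,\|D^jg\|_{4l/j}\,\|D^kg\|_4
\le C\|g\|_\infty\|D^lg\|_4\|D^kg\|_4 .
$$
Next, (3) with $f=Dg$ and $r=4$ gives
$$
\|D^\nu g\|_4\le C\|Dg\|_4^{\frac{n-\nu}{n-1}}\|D^ng\|_4^{\frac{\nu-1}{n-1}}\qquad(1\le\nu\le n).
$$
Multiplying the cases $\nu=l$ and $\nu=k$ yields $\|D^lg\|_4\|D^kg\|_4\le C\|Dg\|_4\|D^ng\|_4$. This proves (8). $\square$

## 5. Proof of the Theorem

By Proposition 4 and the embedding $H^2\subset C^0$, we have $\|D^ng\|_\infty\le C_ne^{-\omega t}$ for all $n\ge1$. Equation (4) can be written
$$
\partial_tu=-\frac{\bar g}{g}\,\bar\partial g,
$$
and $\Lambda^{-1}\le|g|\le\lambda^{-1}$ by Lemma 2. Hence
$$
\|\partial_tu\|_{C^n(M)}\le C_ne^{-\omega t}\qquad(n\ge0,\ 0\le t<T).
$$
Integrating in time shows that, whether or not $T$ is finite, $u(\cdot,t)$ converges in every $C^n$ as $t\to T$. The limit $u_T$ is smooth and satisfies
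$$
\|u(\cdot,t)-u_T\|_{C^n}\le C_ne^{-\omega t},\qquad |\partial u_T|\ge\lambda .
$$

Suppose $T<\infty$. Short-time existence continues the solution of (4) from $u_T$. The two pieces join smoothly, because (4) expresses all time derivatives in terms of spatial ones. This contradicts the maximality of $T$.

So $T=\infty$. By Lemma 2, $u$ solves (1) and each $u(\cdot,t)$ is a diffeomorphism. Finally, $\Delta u=4|p|^2\partial_tu\to0$, so $u_\infty$ is harmonic. The periodic harmonic function $u_\infty(z)-Az$ is constant. Since $A\Gamma=\Gamma'$, the map $u_\infty$ is an affine diffeomorphism from $M$ to $N$. $\blacksquare$

## 6. Remarks

These are not needed for the proof.

1. **Dilatation.** Take $c=0$ in the proof of Lemma 2 and start from any time. This shows that $\max_M|u_{\bar z}/u_z|$ is non-increasing. Equivalently, the maximal quasiconformal dilatation of $u(\cdot,t)$ is non-increasing.

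2. **Singular values.** Identity (7) also recovers both sharp bounds of [2, Proposition 2]. The singular values of $Du$ are $|p|\pm|q|$, and Lemma 2 gives the lower bound. For the upper bound, let $|c|$ exceed the initial maximum of $|p|+|q|$. Then $h>0$ initially. The last term of (7) is non-negative where $h>0$, so the argument of Lemma 2, applied at a minimum, preserves $|q+c|>|p|$. At a given point choose $c$ opposite in direction to $q$. Since $|q|<|p|$, we get $|p|+|q|<|c|$.

3. **Comparison of formulas.** In the notation of [2], $2p=re^{i\theta}$, and (5) is the complex form of the system in their Lemma 4. The real part of (5) gives the coefficient $2$ for the term $r^{-2}Dr\times D\theta$, where [2] prints $1$.

## References

[1] B. Andrews, *Pinching estimates and motion of hypersurfaces by curvature functions*, J. Reine Angew. Math. 608 (2007), 17–33.

[2] B. Andrews and A. Carapetis, *A heat flow for diffeomorphisms of flat tori*, arXiv:1609.08317 (2016).

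[3] C. Baker, *The mean curvature flow of submanifolds of high codimension*, PhD thesis, Australian National University, 2010, arXiv:1104.4409.

[4] H. Hopf, *Über die Drehung der Tangenten und Sehnen ebener Kurven*, Compositio Math. 2 (1935), 50–62.

[5] O. A. Ladyzhenskaya, *Solution "in the large" of the nonstationary boundary value problem for the Navier–Stokes system with two space variables*, Comm. Pure Appl. Math. 12 (1959), 427–433.

[6] J. Moser, *A rapidly convergent iteration method and non-linear partial differential equations I*, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 265–315.

[7] L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115–162.

[8] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Applied Mathematical Sciences 117, Springer, 2011.
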